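\documentclass[11pt,reqno]{amsart}
\usepackage{tikz,a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[1]{\overline{#1}}

\title{Oblakov's theorem fails in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Oblakov says that a locally minimal tree in the plane is determined by its terminals and by the directions of its edges at the terminals. We show that this is false in $\R^3$, answering a question of Cherkashin on locally minimal trees. We construct two distinct full locally minimal trees with the same $17$ terminals and the same directions there. Their edges can be taken arbitrarily close to being parallel to a fixed plane, and with $n$ terminals the number of such trees can be exponential in $n$.
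\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Informal explanation of the main theorem}
Think of a network of straight threads, all under the same tension, with no loops and with its free ends pinned. Suppose that the threads meet in threes at angles of $120^\circ$, so that the network is in equilibrium. An observer who sees only the pins can measure where they are and in which direction each of them is pulled. Do these measurements determine the network?

For networks drawn in a plane they do, by a theorem of Oblakov \cite{Ob}. We show that in space they do not, even if every thread is almost parallel to one plane.

\subsection{Rigorous statements}
We begin with the objects involved. All our trees are embedded.

\begin{definition}[Full locally minimal trees]\label{d:tree}
A \emph{tree} in $\R^N$ is a finite union of nondegenerate segments, called edges, such that two edges meet at most in a common endpoint and the resulting graph is connected and has no cycles. A tree is \emph{full and locally minimal} if each vertex is
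\begin{itemize}
\item[(a)] either a \emph{terminal}, that is, a vertex of degree one;
\item[(b)] or a \emph{Steiner point}, that is, a vertex of degree three at which the three unit vectors pointing along the edges sum to zero.
\end{itemize}
\end{definition}

Condition (b) says that the three edges are coplanar and form angles of $\frac{2\pi}{3}$. If $x$ is a terminal of $T$, we denote by $w_T(x)$ the unit vector which is parallel to the edge at $x$ and points towards $x$.

\begin{definition}[Codirected trees]\label{d:codirected}
Two full locally minimal trees $T$ and $T'$ are \emph{codirected} if they have the same terminals and $w_T(x)=w_{T'}(x)$ at every terminal $x$.
\end{definition}

Oblakov's theorem implies that two codirected trees in $\R^2$ coincide. Cherkashin \cite[Section 6.1]{Ch} asks whether distinct codirected trees exist in higher dimensions, and in particular whether full ones exist in $\R^3$ \cite[Question 2]{Ch}. Our main theorem says that they do. Given $\eta>0$, we call a tree in $\R^3$ \emph{$\eta$-flat} if each of its edges makes an angle smaller than $\eta$ with the plane $\{x_2=0\}$.

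\begin{theorem}\label{t:main}
For every $\eta>0$ there are two distinct $\eta$-flat full locally minimal trees $T_+,T_-\subset\R^3$ which have $17$ terminals and are codirected.
\end{theorem}

The same trees are counterexamples in $\R^N$ for every $N\geq 3$. The planar theorem is therefore sharp with respect to the dimension, and it has no counterpart for almost planar trees. With more terminals the failure of uniqueness is much larger.

\begin{theorem}\label{t:many}
For every $\eta>0$ and every $n\geq 17$ there are $2^{\lfloor (n-2)/15\rfloor}$ distinct $\eta$-flat full locally minimal trees in $\R^3$ which have $n$ terminals and are pairwise codirected.
\end{theorem}

\begin{remark}\label{r:scope}
The questions in \cite{Ch} come in two versions, one for locally minimal trees and one for shortest trees. Theorem \ref{t:main} settles the first, which is the setting of Oblakov's theorem. It says nothing about the second, because our trees are not the shortest connected sets containing their terminals (see Remark \ref{r:not-shortest}). We do not claim that $17$ is the least possible number of terminals.
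\end{remark}

\subsection{Length functions}
Let $T\subset\R^N$ be a full locally minimal tree with terminals $x=(x^1,\dots,x^n)$. For $y=(y^1,\dots,y^n)\in(\R^N)^n$ set
\begin{equation}\label{e:length}
L_T(y):=\min_f\ \sum_{\seg{pq}\text{ edge of }T}|f(p)-f(q)|\, ,
\end{equation}
where $f$ ranges over the maps from the vertices of $T$ to $\R^N$ with $f(x^j)=y^j$ for all $j$. The minimum exists because $T$ is connected. Thus $L_T(y)$ is the least length of a network which joins the points $y^j$ according to the topology of $T$.

Codirected trees have length functions which agree to first order at $x$. For full planar trees, first order agreement forces agreement in a neighborhood of $x$, as recalled in \cite[Section 6]{Ch}. This also fails in space.

\begin{theorem}\label{t:length}
The trees in Theorem \ref{t:main} can be chosen so that, if $x\in(\R^3)^{17}$ is their set of terminals in a fixed order, then
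\begin{itemize}
\item[(i)] $L_{T_+}(y)-L_{T_-}(y)=O(|y-x|^2)$ as $y\to x$;
\item[(ii)] $L_{T_+}-L_{T_-}$ takes both positive and negative values in every neighborhood of $x$.
\end{itemize}
\end{theorem}

\subsection{Previous results}
Locally minimal trees are the natural candidates in the Steiner problem; we refer to Gilbert and Pollak \cite{GP} for their basic properties. For given terminals and a given topology there is at most one such tree, in any dimension, so the issue is whether different topologies can produce the same boundary data.

This issue arises when one proves that a generic finite subset of the plane has only one shortest tree, a result of Ivanov and Tuzhilin \cite{IT}; see also \cite{Ob} and the work of Basok, Cherkashin, Rastegaev and Teplitskaya \cite{BCRT}. A short proof of Oblakov's theorem was recently given by Cherkashin \cite{Ch}.

If cycles are allowed, uniqueness fails already in the plane: a hexagon can be inflated or deflated by sliding its vertices along the six edges attached to it. This familiar deformation appears, for instance, in the honeycombs of Knutson and Tao \cite{KT}. We apply the same sliding to open zigzags. The new point is a way to end the zigzags, using the third dimension, which creates neither cycles nor crossings. The only other known tool we need is Maxwell's formula for the length \cite{GP}, whose short proof is included.

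\section{Plan of the paper}

The construction has three ingredients.
\begin{itemize}
\item[(I)] \emph{Sliding.} Take a planar zigzag with angles $\frac{2\pi}{3}$ and attach a terminal edge at each corner. The corners can slide along the terminal edges while all directions stay fixed. This gives two parallel zigzags. They have the same boundary data, except that they start on different parallel lines and end on different parallel lines.
\item[(II)] \emph{Exchanging the ends.} We place four copies of this pair in the side planes of a vertical prism over a rhombus. The copies are related by half-turns. They are arranged so that, at the start of each zigzag, the other tree has the final edge of a zigzag from the adjacent plane. A horizontal edge across the prism restores the equilibrium. The outcome is a pair of codirected forests, each with two components.
\item[(III)] \emph{Joining the components.} Two parallel terminal edges lie in different components of both forests. We join them with a small planar cap.
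\end{itemize}
Section \ref{s:zigzag} describes the planar pieces. In Section \ref{s:trees} we assemble them and prove Theorem \ref{t:main}. Theorems \ref{t:many} and \ref{t:length} are proved in Sections \ref{s:many} and \ref{s:length}.

\section{Two parallel zigzags}\label{s:zigzag}

\subsection{Coordinates}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. The construction depends on a parameter $\mu\in(1,2)$. Set
\[
\delta:=\sqrt{\mu^2-\mu+1}\in(1,\sqrt3)\, ,\qquad \nu:=\frac{3}{\mu-1}>3\, ,
\]
so that
\begin{equation}\label{e:munu}
\mu\nu=\nu+3\, .
\end{equation}
Define the vectors
\begin{equation}\label{e:ab}
a:=\frac{1}{2\delta}\Big(\delta,\ \sqrt{3-\delta^2},\ 1-2\mu\Big)\, ,\qquad b:=\mu a+\delta e_3\, .
\end{equation}
Since $(1-2\mu)^2=4\delta^2-3$, we have $|a|=1$. Moreover
\[
\langle a,b\rangle=\mu+\tfrac12(1-2\mu)=\tfrac12\, ,\qquad |b|^2=\mu^2+\mu(1-2\mu)+\delta^2=1\, .
\]
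Hence $a$, $b$ and $a-b$ are unit vectors. We also note that $a_1=\frac12$ and $a_2>0$.

Let $c:=4e_1$, and consider the vertical plane and the vertical line
\[
\Pi:=c+\operatorname{span}(a,e_3)\, ,\qquad \ell:=c+\R e_3\subset\Pi\, .
\]
On $\Pi$ we use the oblique coordinates
\begin{equation}\label{e:coordinates}
[s,t]:=c+sa+tb=c+\lambda a+\delta t\,e_3\, ,\qquad\text{where }\lambda:=s+\mu t\, .
\end{equation}
We regard $s$, $t$ and $\lambda$ as affine functions on $\Pi$. Then $\ell=\{\lambda=0\}$, and on $\Pi$ we have
\begin{equation}\label{e:x1x2}
x_1=4+\tfrac{\lambda}{2}\, ,\qquad x_2=a_2\lambda\, .
\end{equation}

\subsection{The planar pieces}
In what follows $\eps\in\{+1,-1\}$, and in subscripts we keep only its sign. The table below defines the points we need. The values of $\lambda$ follow from \eqref{e:munu}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{point}&\text{coordinates}&\lambda\\ \hline
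A_\eps&[-\nu-3-\eps\mu,\ \nu+\eps]&0\\
P_\eps&[-\nu,\ \nu+\eps]&3+\eps\mu\\
Q_\eps&[\nu,\ -\nu+\eps]&-3+\eps\mu\\
B_\eps&[\nu+3-\eps\mu,\ -\nu+\eps]&0\\
X&[-\nu,\ \nu+2]&3+2\mu\\
Y&[\nu,\ -\nu-2]&-3-2\mu
\end{array}
\qquad
\begin{array}{l|l|l}
\text{point}&\text{coordinates}&\lambda\\ \hline
E_+&[\nu+5,\ -\nu+1]&2+\mu\\
E_-&[\nu+6,\ -\nu-1]&3-\mu\\
V&[\nu+6,\ -\nu]&3\\
U_1&[\nu+5,\ -\nu+2]&2+2\mu\\
U_2&[\nu+7,\ -\nu]&4\\
U_3&[\nu+7,\ -\nu-2]&4-2\mu
\end{array}
\]
In particular, by \eqref{e:coordinates},
\begin{equation}\label{e:AB}
A_\eps=c+\delta(\nu+\eps)e_3\, ,\qquad B_\eps=c-\delta(\nu-\eps)e_3\, .
\end{equation}

\begin{definition}[Zigzag, stub and cap]\label{d:pieces}
We set (see Figure \ref{f:pieces})
\begin{align*}
Z_\eps&:=\seg{A_\eps P_\eps}\cup\seg{P_\eps Q_\eps}\cup\seg{Q_\eps E_\eps}\cup\seg{P_\eps X}\cup\seg{Q_\eps Y}\, ,\\
F_\eps&:=\seg{B_{-\eps}E_{-\eps}}\, ,\\
K&:=\seg{E_+V}\cup\seg{VE_-}\cup\seg{E_+U_1}\cup\seg{VU_2}\cup\seg{E_-U_3}\, .
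\end{align*}
We call $Z_\eps$ the \emph{zigzag}, $F_\eps$ the \emph{stub} and $K$ the \emph{cap}.
\end{definition}

Note the change of sign in the definition of $F_\eps$: the stub $F_\eps$ is the last portion of the \emph{other} zigzag $Z_{-\eps}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.236cm,-0.272cm)},y={(0.354cm,0.068cm)},
  every node/.style={font=\small}]
\begin{scope}
\draw[thin,dotted] (-12.3,8.2) node[above] {$\ell$} -- (14.4,-9.6);
\draw[very thick] (-10.5,7) -- (-6,7) -- (6,-5) -- (11,-5);
\draw[very thick] (-6,7) -- (-6,8);
\draw[very thick] (6,-5) -- (6,-8);
\draw[very thick,blue] (10.5,-7) -- (12,-7);
\draw[gray,thick] (11,-4) -- (11,-5) -- (12,-6) -- (12,-7) -- (13,-8);
\draw[gray,thick] (12,-6) -- (13,-6);
\node[left] at (-10.5,7) {$A_+$};
\node[left] at (-6,7) {$P_+$};
\node[right] at (-6,8) {$X$};
\node[above left] at (6,-5) {$Q_+$};
\node[left] at (6,-8) {$Y$};
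\node[left] at (10.5,-7) {$B_-$};
\node[above right] at (11,-5) {$E_+$};
\node[below right] at (12,-7) {$E_-$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw[thin,dotted] (-12.3,8.2) node[above] {$\ell$} -- (14.4,-9.6);
\draw[very thick] (-7.5,5) -- (-6,5) -- (6,-7) -- (12,-7);
\draw[very thick] (-6,5) -- (-6,8);
\draw[very thick] (6,-7) -- (6,-8);
\draw[very thick,blue] (7.5,-5) -- (11,-5);
\draw[gray,thick] (11,-4) -- (11,-5) -- (12,-6) -- (12,-7) -- (13,-8);
\draw[gray,thick] (12,-6) -- (13,-6);
\node[left] at (-7.5,5) {$A_-$};
\node[below right] at (-6,5) {$P_-$};
\node[right] at (-6,8) {$X$};
\node[above left] at (6,-7) {$Q_-$};
\node[left] at (6,-8) {$Y$};
\node[above right] at (7.5,-5) {$B_+$};
\node[above right] at (11,-5) {$E_+$};
\node[below right] at (12,-7) {$E_-$};
\end{scope}
\end{tikzpicture}
\caption{The zigzag $Z_\eps$ (black), the stub $F_\eps$ (blue) and the cap $K$ (gray) in the plane $\Pi$, for $\mu=\frac32$. On the left $\eps=+1$, on the right $\eps=-1$.}\label{f:pieces}
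\end{figure}

\begin{lemma}\label{l:planar}
Let $W_\eps:=Z_\eps\cup F_\eps$. The following hold for both values of $\eps$.
\begin{itemize}
\item[(i)] $Z_\eps$ and $K$ are trees, $Z_\eps\cap F_\eps=\emptyset$, and $K\cap W_\eps=\{E_+,E_-\}$.
\item[(ii)] At each of $P_\eps,Q_\eps,E_+,E_-,V$ exactly three edges of $W_\eps\cup K$ meet, and the unit vectors along them sum to zero.
\item[(iii)] The edges of $W_\eps$ arrive at $X$, $Y$, $E_+$, $E_-$ with directions $b$, $-b$, $a$, $a$, respectively. The edges of $W_\eps$ leave both $A_\eps$ and $B_{-\eps}$ with direction $a$.
\item[(iv)] $|\lambda|<7$ on $W_\eps\cup K$, and $K\cap\ell=\emptyset$.
\item[(v)] $W_\eps\cap\ell$ consists of the four points $c+\delta te_3$ with
\[
t\in I_\eps:=\big\{\nu+\eps,\ -\tfrac{\eps\nu}{3},\ -\nu+\eps,\ -\nu-\eps\big\}\, .
\]
Moreover $I_\eps\cap(-I_\eps)=\{\nu+\eps,\,-\nu-\eps\}$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{l:planar}}
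{\bf Proof of (ii) and (iii).} From the table,
\begin{align*}
P_\eps-A_\eps&=(3+\eps\mu)\,a\, ,&Q_\eps-P_\eps&=2\nu\,(a-b)\, ,\\
X-P_\eps&=(2-\eps)\,b\, ,&Y-Q_\eps&=-(2+\eps)\,b\, ,\\
E_+-Q_+&=5a\, ,&E_--Q_-&=6a\, ,\\
E_+-B_+&=(2+\mu)\,a\, ,&E_--B_-&=(3-\mu)\,a\, .
\end{align*}
All the coefficients in parentheses are positive, and (iii) follows. For the cap we have
\[
V-E_+=U_3-E_-=a-b\, ,\qquad V-E_-=U_1-E_+=b\, ,\qquad U_2-V=a\, .
\]
So the three unit vectors along the edges are $-a,\ a-b,\ b$ at each of $P_\eps$, $E_+$, $E_-$, and they are $a,\ b-a,\ -b$ at $Q_\eps$ and at $V$. This proves (ii).

\medskip

{\bf Proof of (i).} The edges $\seg{A_\eps P_\eps}$ and $\seg{P_\eps X}$ lie in $\{s\leq-\nu\}$, and they meet only at $P_\eps$ since they are not parallel. Likewise $\seg{Q_\eps E_\eps}$ and $\seg{Q_\eps Y}$ lie in $\{s\geq\nu\}$ and meet only at $Q_\eps$. The interior of $\seg{P_\eps Q_\eps}$ lies in $\{|s|<\nu\}$. Hence $Z_\eps$ is a tree.

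The stub $F_\eps$ lies in $\{s>\nu+1,\ t=-\nu-\eps\}$. On the other hand, the part of $Z_\eps$ in $\{s>\nu\}$ lies on the line $\{t=-\nu+\eps\}$. Thus $Z_\eps\cap F_\eps=\emptyset$.

The path $U_1E_+VE_-U_3$ is strictly monotone in $t$. The remaining edge $\seg{VU_2}$ of the cap lies in $\{t=-\nu\}$, so it meets this path only at $V$. Therefore $K$ is a tree. Finally, $K\subset\{s\geq\nu+5\}$, and in this half-plane $W_\eps$ consists of the point $E_+$ and of a segment of the line $\{t=-\nu-1\}$ ending at $E_-$. The cap meets this line only at $E_-$.

\medskip

{\bf Proof of (iv) and (v).} The function $\lambda$ is affine. Its values at all the points in the table lie in $(-7,7)$, and its values at the vertices of $K$ are positive. This gives (iv).

The table also shows that $\lambda>0$ on $\seg{P_\eps X}$ and $\lambda<0$ on $\seg{Q_\eps Y}$. Each of the other four edges of $W_\eps$ meets $\ell$ exactly once. The edges $\seg{A_\eps P_\eps}$, $\seg{Q_\eps E_\eps}$ and $F_\eps$ meet it at $A_\eps$, $B_\eps$ and $B_{-\eps}$, where $t$ equals $\nu+\eps$, $-\nu+\eps$ and $-\nu-\eps$. On $\seg{P_\eps Q_\eps}$ we have $s+t=\eps$, so $\lambda$ vanishes at $t=\eps/(1-\mu)=-\eps\nu/3$.

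Since $\nu>3$, the three numbers $\frac{\nu}{3}$, $\nu-\eps$ and $\nu+\eps$ are positive and distinct. So the only two elements of $I_\eps$ with the same absolute value are $\pm(\nu+\eps)$. \qed

\section{The two trees and proof of Theorem \ref{t:main}}\label{s:trees}

Consider the half-turns
\[
\rho(x):=(x_1,-x_2,-x_3)\, ,\qquad \kappa(x):=(-x_1,-x_2,x_3)\, ,
\]
and the group $G:=\{\mathrm{id},\rho,\kappa,\kappa\rho\}$ which they generate. By \eqref{e:ab} and \eqref{e:AB},
\begin{equation}\label{e:key}
\rho B_{-\eps}=A_\eps\qquad\text{and}\qquad a+\rho a=e_1\, .
\end{equation}
The first identity says that the rotated stub $\rho F_\eps$ starts where the zigzag $Z_\eps$ starts. The second says that their combined pull is balanced by one horizontal edge.

\begin{definition}\label{d:trees}
Let $H_\eps$ be the segment joining $A_\eps$ and $\kappa A_\eps$, that is,
\[
H_\eps=\big\{\big(r,\,0,\,\delta(\nu+\eps)\big):\ |r|\leq4\big\}\, .
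\]
We set
\[
S_\eps:=H_\eps\cup\rho H_\eps\cup\bigcup_{\gamma\in G}\gamma W_\eps\, ,\qquad T_\eps:=S_\eps\cup K\, .
\]
\end{definition}

The set $S_\eps$ is invariant under $G$. The cap is added only once. Theorem \ref{t:main} follows from the next proposition, by choosing $\mu$ close to $2$.

\begin{proposition}\label{p:trees}
For every $\mu\in(1,2)$, the sets $T_+$ and $T_-$ are distinct full locally minimal trees. They are codirected and have $17$ terminals. Given $\eta>0$, they are $\eta$-flat if $\mu$ is sufficiently close to $2$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:trees}}
{\bf Step 1. Edges meet only at common endpoints.} By Lemma \ref{l:planar}(i) this is true within $W_\eps\cup K$, and hence within each $\gamma W_\eps$. It remains to compare different pieces.

By \eqref{e:x1x2} and Lemma \ref{l:planar}(iv), the sets $W_\eps\cup K$ and $\rho W_\eps$ lie in $\{0<x_1<8\}$. The sets $\kappa W_\eps$ and $\kappa\rho W_\eps$ lie in $\{-8<x_1<0\}$. So the first two do not meet the last two.

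The planes $\Pi$ and $\rho\Pi$ are vertical and contain $\ell$. They are distinct, because the horizontal parts $(\frac12,a_2)$ and $(\frac12,-a_2)$ of $a$ and $\rho a$ are linearly independent. Hence $\Pi\cap\rho\Pi=\ell$. On $\ell$ the map $\rho$ changes the sign of the height. Parts (iv) and (v) of Lemma \ref{l:planar} then give
\begin{equation}\label{e:intersection}
(W_\eps\cup K)\cap\rho W_\eps=\{c\pm\delta(\nu+\eps)e_3\}=\{A_\eps,\,B_{-\eps}\}\, .
\end{equation}
Each of these two points belongs to exactly one edge of $W_\eps$ and to exactly one edge of $\rho W_\eps$, and it is an endpoint of both. Applying $\kappa$, we get the corresponding statement for $\kappa W_\eps$ and $\kappa\rho W_\eps$.

Finally, $H_\eps$ and $\rho H_\eps$ lie at different heights in the plane $\{x_2=0\}$. By \eqref{e:x1x2}, this plane meets the four planes $\gamma\Pi$ only along $\ell$ and $\kappa\ell$, where $|x_1|=4$. So $H_\eps$ and $\rho H_\eps$ meet the other pieces only at their own endpoints, which are the four points $\gamma A_\eps$, $\gamma\in G$.

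\medskip

{\bf Step 2. Equilibrium.} Three edges meet at $A_\eps$. They are $\seg{A_\eps P_\eps}$, $\rho F_\eps$ and $H_\eps$, and they leave $A_\eps$ with directions $a$, $\rho a$ and $-e_1$. These vectors sum to zero by \eqref{e:key}. By symmetry, all four points $\gamma A_\eps$ are Steiner points. Note that they include the four points $\gamma B_{-\eps}$.

By Lemma \ref{l:planar}(ii), the eight points $\gamma P_\eps$, $\gamma Q_\eps$ and the three points $E_+$, $E_-$, $V$ are Steiner points as well. The remaining vertices have degree one. They are
\begin{equation}\label{e:terminals}
\gamma X,\ \gamma Y\quad(\gamma\in G)\, ,\qquad \gamma E_+,\ \gamma E_-\quad(\gamma\in G\setminus\{\mathrm{id}\})\, ,\qquad U_1,\ U_2,\ U_3\, ,
\end{equation}
and their number is $8+6+3=17$.

\medskip

{\bf Step 3. $T_\eps$ is a tree.} The set $Z_\eps\cup\rho F_\eps$ is a tree, since it is obtained by attaching a segment to $Z_\eps$ at $A_\eps$. The edge $H_\eps$ joins it to its image under $\kappa$. Therefore
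\begin{equation}\label{e:M}
M_\eps:=(Z_\eps\cup\rho F_\eps)\cup H_\eps\cup\kappa(Z_\eps\cup\rho F_\eps)
\end{equation}
is a tree. By Step 1 and Lemma \ref{l:planar}(i), the set $S_\eps$ is the disjoint union of $M_\eps$ and $\rho M_\eps$. Now
\[
E_\eps\in Z_\eps\subset M_\eps\, ,\qquad E_{-\eps}\in F_\eps\subset\rho M_\eps\, .
\]
So the tree $K$ meets each of the two components of $S_\eps$ in exactly one point, and $T_\eps$ is a tree. By Step 2 it is full and locally minimal.

\medskip

{\bf Step 4. $T_+$ and $T_-$ are codirected and distinct.} The list \eqref{e:terminals} does not depend on $\eps$. By Lemma \ref{l:planar}(iii), the directions at $\gamma X$, $\gamma Y$ and $\gamma E_\pm$ are $\gamma b$, $-\gamma b$ and $\gamma a$ in both trees. The edges at $U_1,U_2,U_3$ belong to $K$, which is common to the two trees. Hence $T_+$ and $T_-$ are codirected. They are distinct because, by Step 1,
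\[
T_\eps\cap\{x_1=0\}=\{\pm\delta(\nu+\eps)e_3\}\, .
\]

\medskip

{\bf Step 5. Flatness.} Every edge of $T_\eps$ is parallel to $e_1$, or to one of the unit vectors $\gamma a$, $\gamma b$, $\gamma(a-b)$ with $\gamma\in G$. The second components of these vectors have absolute value at most
\[
\mu a_2\leq\frac{\sqrt{3-\delta^2}}{\delta}\, .
\]
The right hand side tends to $0$ as $\mu\uparrow2$, since $\delta^2\to3$. \qed

\begin{remark}
There is no conflict with the planar theorem in the limit $\mu\uparrow2$. At $\mu=2$ the planes $\Pi$ and $\rho\Pi$ coincide, and the middle edges of $Z_\eps$ and $\rho Z_\eps$ cross. The limiting networks are thus not embedded.
\end{remark}

\begin{remark}\label{r:not-shortest}
The terminals $\kappa E_+$ and $\kappa E_-$ are at distance $|a-2b|=\sqrt3$. The path which joins them in $T_\eps$ contains the edge $\kappa\,\seg{P_\eps Q_\eps}$, whose length is $2\nu>6$. Replacing this edge with the segment between the two terminals gives a shorter connected set containing all the terminals.
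\end{remark}

\section{Proof of Theorem \ref{t:many}}\label{s:many}

Fix $\mu$ so that $T_\pm$ are $\eta$-flat. We join $k$ copies of them in a row, choosing the sign independently in each copy.

\medskip

{\bf Step 1. Two free half-lines.} Let $R:=\{X+rb:\ r\geq0\}$, which prolongs the edge at $X$. In the coordinates of $\Pi$ it is the set $\{s=-\nu,\ t\geq\nu+2\}$, so it meets $W_\eps\cup K$ only at $X$. On $R$ we have $\lambda>0$. Hence $R$ avoids $\rho\Pi$ and lies in $\{x_1>4\}$. It follows that
\begin{equation}\label{e:free}
R\cap T_\eps=\{X\}\, ,\qquad \kappa R\cap T_\eps=\{\kappa X\}\, ,
\end{equation}
where the second identity uses that $S_\eps$ is invariant under $\kappa$ and that $K\subset\{x_1>0\}$. Recall also that $T_\eps\subset\{|x_1|<8\}$.

\medskip

{\bf Step 2. The chain.} Since $b_1=\frac{\mu}{2}>0$ and $4<X_1<8$, there is a point $p\in R$ with $p_1=10$. Let $J$ be the segment joining $X$ and $2p-X$. For $j\geq1$ put
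\[
(p^j,J_j):=(p,J)\ \text{ if $j$ is odd},\qquad (p^j,J_j):=(\kappa p,\kappa J)\ \text{ if $j$ is even}.
\]
Define isometries $g_j$ by $g_1:=\mathrm{id}$ and $g_{j+1}(x):=g_j(2p^j-x)$. The linear part of $g_j$ is $(-1)^{j-1}\mathrm{id}$, and the first coordinate of $g_j(0)$ is $20(j-1)$. For $\sigma\in\{+1,-1\}^k$ set
\[
T^\sigma:=\bigcup_{j=1}^k g_j(T_{\sigma_j})\ \cup\ \bigcup_{j=1}^{k-1}g_j(J_j)\, .
\]
The $j$-th copy $g_j(T_{\sigma_j})$ lies in the slab $\{|x_1-20(j-1)|<8\}$, so the copies are pairwise disjoint. The segment $g_j(J_j)$ lies in the slab
\[
\{20(j-1)+X_1\leq x_1\leq20j-X_1\}\, .
\]
So these segments are pairwise disjoint, and the $j$-th one can only meet the copies $j$ and $j+1$.

The point reflection in $p^j$ maps $J_j$ to itself, so $g_j(J_j)=g_{j+1}(J_j)$. Moreover $J_j$ is contained in $R$ or in $\kappa R$. By \eqref{e:free}, the segment $g_j(J_j)$ meets each of the copies $j$ and $j+1$ in exactly one point. This point is a terminal of the copy, and the segment prolongs the edge at it.

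We merge each connecting segment with the two edges which it prolongs. Then $T^\sigma$ is an $\eta$-flat full locally minimal tree with $17k-2(k-1)=15k+2$ terminals. Its terminals and the directions at them do not depend on $\sigma$. Different choices of $\sigma$ give different trees, by Step 4 in the proof of Proposition \ref{p:trees}.

\medskip

{\bf Step 3. Any number of terminals.} Let $k:=\lfloor(n-2)/15\rfloor$. We must add $n-15k-2$ terminals, and we do so one at a time.

Pick a terminal $x$. All the $2^k$ trees coincide near $x$ with the same segment. Its direction $w$ belongs to one of the sets $\{\pm\gamma a,\pm\gamma b,\pm\gamma(a-b)\}$ with $\gamma\in G$, and $w$ is the sum of two other vectors of the same set. Attach at $x$, in all the trees, two short segments with these two directions. Then $x$ becomes a Steiner point and the number of terminals increases by one. If the segments are short enough, the trees remain embedded and distinct. They are still $\eta$-flat and pairwise codirected, and the operation can be repeated. \qed

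\section{Proof of Theorem \ref{t:length}}\label{s:length}

We need Maxwell's formula \cite{GP}, in the form of an inequality with its equality case.

\begin{lemma}\label{l:maxwell}
Let $T$ be a full locally minimal tree with terminals $x^1,\dots,x^n$. Then for every $y$
\[
L_T(y)\geq\Lambda(y):=\sum_{j=1}^n\langle y^j,w_T(x^j)\rangle\, .
\]
Equality holds if and only if there is a map $f$ as in \eqref{e:length} such that, for every edge $\seg{pq}$, the vector $f(p)-f(q)$ is a nonnegative multiple of $p-q$.
\end{lemma}

\begin{proof}
For every admissible $f$ we have
\[
\sum_{\seg{pq}}|f(p)-f(q)|\geq\sum_{\seg{pq}}\Big\langle f(p)-f(q),\frac{p-q}{|p-q|}\Big\rangle\, .
\]
Group the terms on the right according to the vertices. Those of a Steiner point cancel, by Definition \ref{d:tree}(b), and those of the terminals add up to $\Lambda(y)$. The equality case is that of the Cauchy--Schwarz inequality, together with the fact that the minimum in \eqref{e:length} is attained.
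\end{proof}

Let $T_\pm$ be the trees of Definition \ref{d:trees}. Since they are codirected, they define the same linear function $\Lambda$.

\medskip

{\bf Proof of (i).} Let $\Phi_\eps(y)$ be the length obtained by moving the terminals of $T_\eps$ to $y$ and keeping its Steiner points fixed. This function is smooth near $x$. By Lemma \ref{l:maxwell} we have $\Lambda\leq L_{T_\eps}\leq\Phi_\eps$, with equality at $x$. So the smooth function $\Phi_\eps-\Lambda$ is nonnegative and vanishes at $x$. It follows that $L_{T_\eps}(y)=\Lambda(y)+O(|y-x|^2)$ for both values of $\eps$.

\medskip

{\bf Proof of (ii).} Fix $\eps$ and $r>0$. By \eqref{e:M}, deleting the edge $H_\eps$ from $T_\eps$ detaches the subtree $\kappa(Z_\eps\cup\rho F_\eps)$. The terminals of $T_\eps$ in this subtree are
\[
\kappa X\, ,\qquad\kappa Y\, ,\qquad\kappa E_\eps\, ,\qquad\kappa\rho E_{-\eps}\, .
\]
Let $y$ be the configuration in which these four terminals are translated by $-re_1$ and the others are left in place. If we translate the whole subtree by $-re_1$, the edge $H_\eps$ becomes longer and no edge changes direction. Hence $L_{T_\eps}(y)=\Lambda(y)$ by Lemma \ref{l:maxwell}.

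We claim that $L_{T_{-\eps}}(y)>\Lambda(y)$. Otherwise Lemma \ref{l:maxwell} gives a map $f$ which sends each edge of $T_{-\eps}$ to a parallel, possibly degenerate, segment. In $T_{-\eps}$ the Steiner point $\kappa Q_{-\eps}$ is adjacent to the terminal $\kappa Y$, which has been moved, and to the terminal $\kappa E_{-\eps}$, which has not. Both edges lie in the plane $\kappa\Pi$. From the first edge we get $f(\kappa Q_{-\eps})\in\kappa\Pi-re_1$, and from the second $f(\kappa Q_{-\eps})\in\kappa\Pi$. Thus $e_1$ is parallel to $\kappa\Pi$. This is impossible, because $\kappa\Pi$ is spanned by the directions $\kappa a$ and $e_3$, and $a_2\neq0$.

We have shown that $L_{T_{-\eps}}(y)>L_{T_\eps}(y)$. Since $r>0$ is arbitrarily small and $\eps$ is either sign, (ii) follows. \qed

\end{document}
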